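\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\E}{\mathbb E}
\newcommand{\reals}{\mathbb R}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\rk}{\operatorname{rk}}

\title{Differentially Private Algorithms for All Low-Sensitivity Functions of Fully Dynamic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A private dynamic graph algorithm publishes a statistic after each of $T$ updates while hiding any single update. For graphs that only grow or only shrink, Fichtenberger, Henzinger and Ost showed that every monotone function of low sensitivity can be tracked with multiplicative error $1+\eta$ and polylogarithmic additive error. When edges are both inserted and deleted, the best general guarantee has been additive error $\tO(T^{1/3})$.

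We give a general algorithm for the fully dynamic setting. For every constant $\eta>0$ and \emph{every} graph function of sensitivity one, it is $(\eps,\delta)$-differentially private on event-level, and its error is $\eta$ times the current number of edges plus a polylogarithmic term. With the same mechanism we obtain fully dynamic $(1+\eta)$-approximations with polylogarithmic additive error for the size of a maximum matching in general graphs, and for the weight of a minimum spanning forest with bounded weights. The algorithms are online but take exponential time. Finally, we show that the general theorem is false for $\delta=0$, and that for $\delta=0$ deletions force polynomial error for minimum $s$-$t$ cut even if multiplicative error is allowed.
\end{abstract}

\section{Introduction}

Differential privacy~\cite{DMNS} limits what a published analysis reveals about any one contribution to its input. Under \emph{continual observation}~\cite{DNPR,CSS} the input changes over time, an answer is due after every change, and all answers must be private jointly. In this paper the input is a sequence of $T$ graphs on $n$ nodes. It is \emph{partially dynamic} if edges are only inserted or only deleted, and \emph{fully dynamic} otherwise. We consider \emph{event-level} edge privacy, which hides one insertion or deletion, together with the update that undoes it.

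Fichtenberger, Henzinger and Ost~\cite{FHO} proved a general theorem for partially dynamic graphs: any monotone function with bounded sensitivity and polynomial range can be released with multiplicative error $1+\eta$ and polylogarithmic additive error. The reason is that such a function crosses only logarithmically many powers of $1+\eta$, and only the crossings cost privacy. In a fully dynamic graph the value can rise and fall polynomially often. The general method there is periodic recomputation, whose error is $\tO(T^{1/3})$ when each step has one update~\cite{JRSS,RS}. If $T\ge m^3$, where $m$ bounds the number of edges present at one time, this is no better than ignoring the input.

Some relative error is unavoidable. Purely additive error for maximum matching must be $\Omega(\min\{T^{1/4},\sqrt n\})$~\cite{RS,ELMZ}, and it stays polynomial without deletions~\cite{AHSS}. These bounds leave open whether a small relative error helps in fully dynamic graphs as it does in partially dynamic ones. We show that it does, and that one mechanism handles all functions of low sensitivity. Table~\ref{tab} lists the results. Throughout, $\beta$ is the failure probability, $\eps\in(0,1]$, $\delta,\beta,\eta\in(0,1/2]$, and
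\[
\Psi=\frac{\log(nT/(\delta\beta))}{\eps\eta}.
\]

\begin{table}[t]
\centering\small
\caption{Error for a function $f$ under event-level privacy, for constant $\eps$, $\eta$ and maximum weight. Here $m_t$ is the current number of edges, and ``plog'' is polylogarithmic in $nT/(\delta\beta)$.}\label{tab}
\begin{tabular}{llll}
\toprule
Graph function & partially dynamic~\cite{FHO} & fully dynamic~\cite{JRSS,RS} & this paper\\
\midrule
any, sensitivity one & $\eta f+{}$plog if monotone & $\tO(T^{1/3})$ & $\eta m_t+{}$plog\\
maximum matching & $\eta f+{}$plog & $\tO(\min\{T^{1/3},n\})$ & $\eta f+{}$plog\\
min.\ spanning forest & plog & $\tO(\min\{T^{1/3},n\})$ & $\eta f+{}$plog\\
maximum cut & $\eta f+{}$plog & $\tO(T^{1/3})$ & $\eta f+{}$plog\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{General functions.}
Our main theorem assumes neither monotonicity nor locality. It also releases very many functions at once.

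\begin{theorem}[see Section~\ref{sec:graphs}]\label{thm:general}
Let $f_1,\dots,f_K$ be graph functions of sensitivity at most one. There is an $(\eps,\delta)$-differentially private fully dynamic algorithm that, with probability at least $1-\beta$, estimates every $f_i(G_t)$ at every time $t$ with error at most
\[
\eta\, m_t+\Psi^{O(1/\eta)}\log(2K),
\]
where $m_t$ is the number of edges of $G_t$.
\end{theorem}

Examples are the edit distance to any nonempty graph property and the optimal cost of correlation clustering. For the maximum cut, whose value is at least $m_t/2$, the guarantee is multiplicative.

\paragraph{Matchings and spanning trees.}
These values can be far smaller than $m_t$. We make the error relative to the value itself, with no bound on degrees or density.

\begin{theorem}[see Section~\ref{sec:apps}]\label{thm:apps}
For each function $f$ below there is an $(\eps,\delta)$-differentially private fully dynamic algorithm that, with probability at least $1-\beta$, has error at most $\eta f(G_t)+\alpha$ at all times $t$:
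\begin{enumerate}
\item the weight of a minimum spanning forest, for edge weights in $\{1,\dots,W\}$, with $\alpha=(W\Psi)^{O(W/\eta)}$;
\item the size of a maximum matching, with $\alpha=\Psi^{c(\eta)}$ and $c(\eta)=(1/\eta)^{O(1/\eta)}$.
\end{enumerate}
\end{theorem}

Both theorems concern the achievable error. The algorithms take exponential time, and the additive terms are polylogarithmic only for constant $\eta$ and $W$. We do not know whether the dependence on $1/\eta$ can be made polynomial.

\paragraph{Lower bounds.}
If all updates of an edge are protected together, polynomial error is necessary even for approximating the edge count or the matching size~\cite{AHSS}. The restriction to event-level privacy is therefore needed. We show that Theorem~\ref{thm:general} also needs $\delta>0$, and that the theorem of~\cite{FHO}, which has $\delta=0$, fails under deletions for one of its own applications.

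\begin{theorem}[see Section~\ref{sec:lower}]\label{thm:lower}
Let $\eps\le 1/10$. For infinitely many $n$ and some $T=\operatorname{poly}(n)$, the following holds for $(\eps,0)$-differentially private fully dynamic algorithms with success probability at least $1/2$.
\begin{enumerate}
\item Some function of sensitivity one requires error at least $m/4$ on graphs with $m=n/2$ edges.
\item For the minimum $s$-$t$ cut value, multiplicative error $\kappa$ and additive error $\alpha$ must satisfy $\kappa\alpha=\Omega(\sqrt{n/\log n})$.
\end{enumerate}
\end{theorem}

\paragraph{Technical contribution.}
Regard each lifetime of an edge as one item of a large static database. The query at time $t$ reads only the items alive at $t$, say $s$ of them. We build a mechanism for arbitrary Lipschitz queries of this kind (Theorem~\ref{thm:main}).

The median mechanism~\cite{RR} keeps a public distribution over databases, predicts each answer from it, and pays for privacy only after a mistake. With error close to $s$, an item can afford about $s^2$ mistakes. But the number of mistakes grows with the whole database, so a long-lived edge pays for learning all the short-lived edges around it.

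We therefore sort items into \emph{levels} by the mistakes in which they have taken part. A learner is responsible for a range of levels, its \emph{heavy} items. It replaces them by a prediction and passes on a function of the \emph{light} items, which are those on lower levels. Its number of mistakes should depend only on the number of heavy items. The obstacle is that a mistake yields a constraint that involves the light items. The constraint is secret, so it cannot simply be applied to the public distribution.

We publish an imitation of the light items that is correct for all but a $2^{-b}$ fraction of the hypotheses about the heavy items. We double $b$ until it is correct for the true hypothesis. Two consecutive imitations then disagree on a public set of measure at most $2^{-b/2}$ that contains the truth, so the learner gains $b/2$ bits. If the light items exhaust their budget first, we store the mistake in a binary tree and imitate sums of stored mistakes. Disagreements between parents and children then provide the missing progress.

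A light item can pay for $s/\mathrm{polylog}$ bits of progress, while $s$ heavy items need $s\cdot\mathrm{polylog}$ bits. We bridge this ratio by deleting one level between the light and the heavy items. Deleting every $R$-th level and averaging over the $R$ shifts causes the relative error $1/R$.

For matchings we also need a public set of node pairs that contains few edges but a nearly maximum matching. We find it by reweighting pairs according to Tutte--Berge certificates. A certificate has too many bits to be selected privately, so we first round the certificates to a much smaller family.

\paragraph{Related Work.}
Raskhodnikova and Steiner~\cite{RS} began the systematic study of fully dynamic private graph algorithms with additive error. Aryanfard et al.~\cite{AHSS} compare additive and multiplicative error; their multiplicative upper bounds are for insertions only. So is a recent extension of the theorem of~\cite{FHO} to streaming approximations~\cite{GTZ}. Multiplicative error is known to help for distinct elements and the second moment in turnstile streams~\cite{ACS}, and for static linear queries~\cite{PREM}. Known mechanisms for many non-linear queries~\cite{DRV,BNSSSU} have error polynomial in the size of the entire database. Secret queries also arise in analyst privacy~\cite{HRU}.

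Besides the median mechanism, we use individual privacy accounting~\cite{KMS,FZ,CL}, dyadic decompositions~\cite{DNPR,CSS}, the shifting technique~\cite{Baker}, and the generalization argument for synopses of~\cite{DRV}. The reweighting scheme for matchings adapts a streaming algorithm of Assadi~\cite{Assadi}. The small family of certificates draws on graph containers~\cite{KW} and on the sampling arguments of~\cite{GGR}. The lower bounds are packing arguments~\cite{HT}, and the first follows De's use of non-linear queries~\cite{De}.

\section{Preliminaries}

\subsection{Graphs and Graph Sequences}
Graphs are simple and undirected, on a public node set $V$ of size $n\ge2$. We identify a graph with its edge set. In a graph sequence $(G_1,\dots,G_T)$ any number of edges may change in one step. The \emph{sensitivity} of a graph function is the largest change in its value caused by one edge. A dynamic algorithm knows $T$ and must produce its $t$-th output after seeing only $G_1,\dots,G_t$. The input sequence is fixed in advance. We write $\log$ for $\log_2$ and $\|\cdot\|$ for the maximum norm.

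\subsection{Differential Privacy}
An algorithm $\mathcal A$ is \emph{$(\eps,\delta)$-differentially private} if $\Pr[\mathcal A(X)\in O]\le e^\eps\Pr[\mathcal A(X')\in O]+\delta$ for all adjacent inputs $X,X'$ and all sets $O$ of output sequences.

\begin{definition}[Edge-adjacency]
Two graph sequences are \emph{adjacent} if there are a pair $e$ and a time interval such that $e$ is present throughout the interval in one sequence and absent throughout it in the other, and the sequences agree otherwise. In weighted graphs, $e$ has a fixed weight during the interval.
\end{definition}

This covers the event-level edge-adjacency of both~\cite{FHO} and~\cite{RS}.

\subsection{Counting Mechanisms}
\begin{lemma}[Binary mechanism~\cite{DNPR,CSS}; see also~\cite{RS}]\label{lem:count}
There is an $(\eps/2,0)$-differentially private fully dynamic algorithm that, with probability at least $1-\beta/2$, estimates the edge count and all degrees at all times with error at most $\alpha_0=O(\eps^{-1}\log^3(nT/\beta))$.
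\end{lemma}

\subsection{Sparse Vector Technique with Individual Charges}
A \emph{database} is a subset $X$ of a finite universe $U$ of \emph{items}. Adjacent databases differ in one item. A function on $2^U$ is \emph{$c$-Lipschitz} if one item changes each of its coordinates by at most $c$. It \emph{reads} $S\subseteq U$ if it depends only on $X\cap S$.

Our mechanism accesses $X$ through three kinds of \emph{calls}. Each call has an accuracy $a>0$ and a confidence parameter $\Lambda$, and it takes real $2$-Lipschitz functions that read a specified set $S$.
\begin{itemize}
\item A \emph{test} of $q(X)\le\tau$ passes if $q(X)+\mathrm{Lap}(a/\Lambda)\le\tau$ and fails otherwise. It is $(\eps_0,0)$-private with $\eps_0=2\Lambda/a$. It is \emph{accurate} if the noise has absolute value less than $a$.
\item A \emph{selection} among $M$ functions runs the exponential mechanism~\cite{MT} with $\eps_0=4(\ln M+\Lambda)/a$. It is \emph{accurate} if the value of the chosen function at $X$ is less than $a$ away from the maximum (or the minimum, if so requested).
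\item A \emph{check} is a test that is charged differently.
\end{itemize}
Each call is accurate with probability at least $1-e^{-\Lambda}$. A test or selection \emph{charges} $\eps_0^2$ to each item of $S$. A check does so only if it fails.

An algorithm has \emph{cost} $\rho$ if it makes a bounded number of calls, chosen from earlier outcomes and independent coins, if every check has $\eps_0^2\le\rho$, and if on \emph{every} sequence of coins and outcomes each item is charged at most $\rho$ in total. Costs add when algorithms are interleaved. The next lemma is a version of the charging arguments in~\cite{KMS,FZ,CL}.

\begin{lemma}\label{lem:charge}
An algorithm of cost $\rho\le(\eps/(8\ln(e/\delta)))^2$ is $(\eps,\delta)$-differentially private.
\end{lemma}
\begin{proof}
Fix the coins and databases $X,X'$ that differ in the item $x$. Let $\lambda=1/(8\sqrt\rho)\ge1$. Consider one call, given the earlier outcomes. Let $Y$ be the probability of its outcome under $X'$ divided by that under $X$, and let $z$ be its charge to $x$. Expectations are under $X$. We claim that $\E[Y^{-\lambda}e^{-64\lambda^2z}]\le1$.

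If $x\notin S$, then $Y=1$. Otherwise $\E Y=1$, $|\ln Y|\le\eps_0$ and $\lambda\eps_0\le1/8$. Taylor's theorem gives $\E Y^{-\lambda}\le1+2\lambda^2\E(Y-1)^2\le 1+8\lambda^2\eps_0^2$, which proves the claim for tests and selections. For a check, let $q,q'$ be its failure probabilities under $X,X'$. Then $|q-q'|\le2\eps_0\min\{q,1-q\}$, so
\[
\E(Y-1)^2=\frac{(q-q')^2}{q(1-q)}\le8\eps_0^2q
\qquad\text{and}\qquad \E Y^{-\lambda}\le1+16\lambda^2\eps_0^2q .
\]
As $Y^{-\lambda}\ge1/2$, the factor $e^{-64\lambda^2z}$ lowers the expectation by at least $\frac q2(1-e^{-64\lambda^2\eps_0^2})\ge16\lambda^2\eps_0^2q$. This proves the claim.

Multiplying over all calls gives $\E\prod Y^{-\lambda}\le e^{64\lambda^2\rho}=e$. By Markov's inequality, the likelihood ratio $\prod Y^{-1}$ exceeds $e^\eps$ with probability at most $e^{1-\lambda\eps}\le\delta$.
\end{proof}

\section{A Mechanism Based on Levels}\label{sec:mech}

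A \emph{query} is a pair $(S,F)$, where $S\subseteq U$ and $F\colon2^U\to\reals^K$ is a $1$-Lipschitz function that reads $S$. It is \emph{$s$-small} if $|X\cap S|\le s$. Let $u=|U|$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $\gamma,\rho,\beta\in(0,1/2]$, and let $R\ge2$ and $Q,K,s\ge 1$ be integers with
\begin{equation}\label{eq:s}
s\ge\Bigl(\frac{\log(uQ/\beta)}{\gamma\rho}\Bigr)^{cR}\log(2K).
\end{equation}
There is an algorithm of cost $\rho$ that answers each of $Q$ adaptively chosen queries $(S,F)$ with a partition $Z_0,\dots,Z_{R-1}$ of $S$ and vectors $a_0,\dots,a_{R-1}$. With probability at least $1-\beta$, as long as all queries so far are $s$-small,
\[
\|a_r-F(X\setminus Z_r)\|\le\gamma s\qquad\text{for all }r.
\]
\end{theorem}

The cost bound holds whether or not the queries are small. If $\gamma s\ge u$, then $F(\emptyset)$ is a valid answer, so we assume $s\le u/\gamma$. All calls use $\Lambda=\lceil C\log(uQ/(\gamma\beta))\rceil$ for a large absolute constant $C$. In this section $\tO$ hides an absolute constant times a fixed power of $\Lambda$.

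\subsection{Two Subroutines}

The first subroutine is a median mechanism in which an expensive selection always makes proportionally large progress. As a result, its cost per bit of progress is linear in $\log K$.

\begin{lemma}\label{lem:narrow}
Let $g\colon2^U\to\reals^{K'}$ be $2$-Lipschitz and read $S$, and let $\kappa=\log(2K')\le2^{O(\Lambda)}$. Let $\pi$ be a distribution on $2^U$, let $N\ge1$ and let $a>0$. There is a procedure $\textsc{Narrow}(g,\pi,N,a)$ that makes $\tO(N)$ calls and charges $\tO((N+\kappa)\kappa/a^2)$ to each item of $S$. It returns a set $\mathcal V\subseteq2^U$, membership in which depends only on the value of $g$. If its calls are accurate, then $X\in\mathcal V$, and either $\pi(\mathcal V)<2^{-N}$ or $g(\mathcal V)$ has diameter at most $a$.
\end{lemma}
\begin{proof}
Let $I=\max\{1,\lceil\log\kappa\rceil\}$, $\theta=a/(6I)$ and $t_i=3i\theta$. All calls have accuracy $\theta$. Start with $\mathcal V=2^U$ and repeat the following round while $\pi(\mathcal V)\ge2^{-N}$.

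Let $\nu$ be $\pi$ conditioned on $\mathcal V$. Let $\mathcal D$ consist of the $2K'$ functions $\pm(g_o-m_o)$, where $m_o$ is a median of coordinate $g_o$ under $\nu$. We construct lists $\mathcal D_1,\dots,\mathcal D_I\subseteq\mathcal D$ with $|\mathcal D_i|\le2^{2^i}$ and $\mathcal D_I=\mathcal D$. With $M_i=\max_{\phi\in\mathcal D_i}\phi$ and $M_0=0$, they satisfy
\begin{equation}\label{eq:greedy}
\nu(M_i\le t_i<\phi)\le2^{-2^i}\qquad\text{for all }0\le i<I\text{ and }\phi\in\mathcal D.
\end{equation}
For $i=0$ this is the definition of a median. For $0<i<I$, start $\mathcal D_i$ with any one function, and add a function that violates~\eqref{eq:greedy} as long as there is one. Each addition lowers $\nu(M_i\le t_i)$ by more than $2^{-2^i}$, so there are fewer than $2^{2^i}$ additions. The construction does not access $X$.

Test $M_i(X)\le t_i-\theta$ for $i=1,\dots,I$. If all tests pass, return $\mathcal V\cap\{M_I\le t_I\}$. With accurate calls this set contains $X$, and its image has diameter at most $2t_I=a$. Otherwise let $i$ be the first failing index. Select a maximizer $\phi\in\mathcal D_i$ and intersect $\mathcal V$ with $\{M_{i-1}\le t_{i-1}<\phi\}$. With accurate calls, $M_{i-1}(X)\le t_{i-1}$ and $\phi(X)>t_i-3\theta=t_{i-1}$, so $X$ stays in $\mathcal V$. When the loop ends, return $\mathcal V$.

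By~\eqref{eq:greedy}, a round that fails at index $i$ multiplies $\pi(\mathcal V)$ by at most $2^{-2^{i-1}}$, even if its calls are inaccurate. Hence the numbers $2^{i-1}$ sum to at most $N+\kappa$. Such a round charges $\tO(4^i/a^2)=\tO(2^i\kappa/a^2)$, and a final passing round charges $\tO(1/a^2)$.
\end{proof}

The second subroutine replaces the private argument of a function by a public one.

\begin{lemma}\label{lem:imitate}
Let $g(h,y)\in\reals^{K'}$ be defined for $h,y\subseteq U$, and suppose that each $g(h,\cdot)$ is $2$-Lipschitz and reads $L$. Let $\pi$ be a distribution on $2^U$, let $\sigma,b\le2^\Lambda$ be positive integers with $b\ge\log(2K')$, and let $a>0$. There is a procedure $\textsc{Imitate}(g,\pi,\sigma,b,a)$ that makes $\tO(\sigma)$ calls, charges $\tO((\sigma+b)b/a^2)$ to each item of $L$, and returns a set $y$. Suppose that $|X\cap L|\le\sigma$, that its calls are accurate, and that a sampling event of probability at least $1-e^{-\Lambda}$ occurs. Then
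\[
\pi\bigl(h:\|g(h,y)-g(h,X)\|>a\bigr)\le2^{-b-3}.
\]
\end{lemma}
\begin{proof}
A \emph{candidate} is a subset of $L$ of size at most $\sigma$. There are at most $2^N$ candidates, where $N=\sigma\Lambda$. Draw $M=2^{b+3}(N+\Lambda)$ independent samples $h_i$ from $\pi$, and let $g^*(y)=(g(h_i,y))_{i\le M}$. A candidate $y$ that violates the conclusion has $\|g^*(y)-g^*(X)\|\le a$ with probability at most $e^{-N-\Lambda}$. The sampling event is that this happens for no such candidate.

Run \textsc{Narrow} on $g^*$ with the uniform distribution on candidates and parameters $N,a$. Here $\kappa=O(b+\Lambda)$. The resulting set contains $X$, and thus the candidate $X\cap L$. So its measure is at least $2^{-N}$, and its image has diameter at most $a$. Return any candidate in it, or $\emptyset$ if there is none.
\end{proof}

\subsection{The Mechanism}

\paragraph{Parameters.}
Let $k$ be the least power of two that is at least $\log(2K)$. Let $p$ be the largest power of two that is at most $\rho\gamma^2s/\Lambda^{c_1}$, where the absolute constant $c_1$ is fixed in the privacy analysis. Set
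\[
\Delta=\frac{\gamma s}{128\Lambda^4},\qquad A=64\Lambda^3\Delta,\qquad D=6\Lambda\Delta,\qquad \Gamma=\frac{128\Lambda^2s}{p}.
\]
We have $\Gamma\le256\Lambda^{c_1+2}/(\rho\gamma^2)$. If $c$ is large enough in terms of $C$ and $c_1$, then~\eqref{eq:s} gives
\begin{equation}\label{eq:par}
s\ge k\Gamma^R,\qquad\text{and hence}\qquad 128\Lambda^2k\le p\le s,\quad R\le\log s.
\end{equation}
Calls outside the two subroutines have accuracy $\Delta$.

\paragraph{State.}
Every item of $U$ has a public counter, initially $\Gamma^R$. Its \emph{level} is the integer part of the base-$\Gamma$ logarithm of its counter. There are \emph{learners} $j=0,\dots,\Lambda-1$. Each holds a public measure $w$ on $2^U$, whose normalization we denote by $\pi$. Initially $w$ is the distribution $w_0$ that includes each item independently with probability $1/(4u)$. To \emph{restrict} $w$ to a set $E$ means to replace it by $w\mathbf 1_E/\pi(E)$, which preserves its total mass.

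\paragraph{Answering a query $(S,F)$.}
Let $Z_r$ be the items of $S$ whose level is congruent to $r$ modulo $R$. For $j\equiv r\pmod R$, the \emph{heavy} set $H_j$ consists of the items of $S$ on levels $j+1,\dots,j+R-1$. The \emph{light} set $L_j$ consists of the items of $S\setminus Z_r$ on levels below $j$.

For each $r$, start with the function $f(y)=F(y\setminus Z_r)$ and visit the learners $j\equiv r$ in decreasing order. On arrival at learner $j$, the function $f$ is $1$-Lipschitz and reads $H_j\cup L_j$. We write $f(h,y)=f((h\cap H_j)\cup(y\cap L_j))$.
\begin{enumerate}
\item Let $\bar f(y)$ be the coordinatewise lower median of $f(h,y)$ for $h\sim\pi$. This function is $1$-Lipschitz and reads $L_j$.
\item Check $\|f(X,X)-\bar f(X)\|\le A+\Delta$. If the check passes, replace $f$ by $\bar f$ and go to the next learner.
\item Otherwise learner $j$ has made a \emph{mistake}. Run \textsc{Learn}, which returns the \emph{size} $b\in[1,p]$ of the mistake. Add the \emph{increment} $b\Gamma^j/p$ to the counter of every item of $S$. Then start the whole query again with the new levels.
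\end{enumerate}
After the last learner, $f$ is a constant, and this constant is $a_r$. The answer is released once all values of $r$ are completed without a mistake.

Let $\Sigma$ be the sum of all increments so far, one per mistake. The mechanism \emph{halts}, and answers arbitrarily without further calls, if an increment would make $s\Sigma>u\Gamma^R$ or if it has to restrict to a set of measure zero. Every increment is at least $1/p$. By~\eqref{eq:par}, every run therefore has at most $us+1$ mistakes. Also all counters are at most $(u+1)\Gamma^R$, so all levels lie in $[R,\Lambda-1]$. In particular, the sets $H_j$ with $j\equiv r$ partition $S\setminus Z_r$.

\paragraph{The procedure \textsc{Learn}.}
It works with the function $f$ and the measure $w$ of the learner that made the mistake.

\emph{Step 1: choose a function $g$.} Let $d(h)=\|f(h,X)-f(X,X)\|$. Set $g=f$, $b=1$ and $\lambda=A$. While $b<k$, do the following.
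\begin{itemize}
\item Let $b'$ be the least power of two that is at least $\sqrt{bk}$. Draw $\Lambda2^{b'}$ samples from $\pi$, select a sample $h_0$ that minimizes $d$, and test $d(h_0)\le\lambda/3-\Delta$.
\item If the test passes, set $g(h,y)=\|f(h,y)-f(h_0,y)\|$ and leave the loop. Otherwise replace $(b,\lambda)$ by $(b',\lambda/4)$.
\end{itemize}
Let $b_0\le k$ be the final value of $b$. Either $g$ is scalar or $b_0=k$, so Lemma~\ref{lem:imitate} applies to $g$ for all $b\ge b_0$. Moreover, $g$ is $1$-Lipschitz in $h$ and $2$-Lipschitz in $y$.

\emph{Step 2: imitate the light items.} For $b=b_0,2b_0,\dots,p$, compute $y_b=\textsc{Imitate}(g,\pi,s,b,\Delta)$ and test
\[
\|g(X,X)-g(X,y_b)\|\le\tau_b:=D+2\Delta+4\Delta\log(p/b).
\]
The tested function is $2$-Lipschitz because $H_j$ and $L_j$ are disjoint. At the first test that passes, restrict $w$ to the following set $E$ and return $b$:
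\[
E=\begin{cases}
\textsc{Narrow}(g(\cdot,y_b),\pi,b,\Delta)&\text{if }b=b_0,\\
\{h:\|g(h,y_b)-g(h,y_{b/2})\|>2\Delta\}&\text{if }b>b_0.
\end{cases}
\]

\emph{Step 3: store the mistake.} If no test passed in Step 2, the mistake is \emph{stored}. Suppose it is the $i$-th stored mistake of this learner. Save $w^{(i)}=w$, its normalization $\pi^{(i)}$, and the functions
\[
\ell_i(h,y)=\min\bigl\{D,\ \max\{0,\|g(h,y)-g(h,y_p)\|-\Delta\}\bigr\},\qquad \hat\ell_{\{i\}}(h)=0 .
\]
For an interval $J$ let $\ell_J=\sum_{i'\in J}\ell_{i'}$. For each power of two $m\ge2$ that divides $i$, in increasing order, let $J=\{i-m+1,\dots,i\}$, with left half $J_1$ and right half $J_2$. Compute
\begin{gather*}
y_J=\textsc{Imitate}(\ell_J,\pi^{(i)},ms,mp,m\Delta),\qquad \hat\ell_J=\ell_J(\cdot,y_J),\\
E_J=\{h:\hat\ell_J(h)-\hat\ell_{J_1}(h)-\hat\ell_{J_2}(h)>2m\Delta\},
\end{gather*}
and add the measure $2^{mp/4}\min\{w^{(i-m/2)},w^{(i)}\}\mathbf 1_{E_J}$ to $w$, where the minimum is pointwise. Finally, return $p$.

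A stored mistake has increment $\Gamma^j$, so its light items are never again light for learner $j$. Thus the functions $\ell_i(h,\cdot)$ of one learner read \emph{disjoint} sets, and each $\ell_J(h,\cdot)$ is $2$-Lipschitz, as Lemma~\ref{lem:imitate} requires.

\subsection{Bounds on the Number of Mistakes}

A run is \emph{good} if all calls are accurate, all sampling events of Lemma~\ref{lem:imitate} occur, and every sample set in Step 1 meets $\{d<\lambda/4\}$ whenever this set has $\pi$-measure above $2^{-b'}$. Each condition fails with conditional probability at most $e^{-\Lambda}$, and there are $(uQs\Lambda)^{O(1)}$ of them. So a run is good with probability at least $1-\beta$. The next three lemmas concern a good run in which all queries so far are $s$-small.

\begin{lemma}\label{lem:small}
If Step 2 returns $b$, then $X\in E$ and $\pi(E)\le2^{-b/2}$.
\end{lemma}
\begin{proof}
We first show that Step 1 ends with
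\begin{equation}\label{eq:ball}
\pi\bigl(h:\|g(h,X)-g(X,X)\|<16\Lambda\Delta\bigr)\le2^{-b_0}.
\end{equation}
Its loop maintains $\pi(d<\lambda)\le2^{-b}$. Since the check failed, some coordinate of $f(X,X)$ is more than $A$ away from its median. Every $h$ with $d(h)<A$ lies strictly on the same side of that median, so the invariant holds initially.

Each full iteration replaces $\log(k/b)$ by half its value, rounded down. There are thus at most $1+\log\Lambda$ iterations, and in each of them $\lambda/4\ge A/(4\Lambda^2)=16\Lambda\Delta$. If the test fails, every sample has $d>\lambda/3-3\Delta\ge\lambda/4$, so the invariant persists. If all tests fail, the invariant gives~\eqref{eq:ball}. If a test passes, then $g(X,X)=d(h_0)<\lambda/3$. In that case $|g(h,X)-g(X,X)|<\lambda/3$ implies $d(h)\le g(h,X)+d(h_0)<\lambda$, and~\eqref{eq:ball} follows again.

Let $\Bad_b=\{h:\|g(h,y_b)-g(h,X)\|>\Delta\}$, so that $\pi(\Bad_b)\le2^{-b-3}$. Suppose first that $b>b_0$. The tested quantity is below $\tau_b+\Delta$ for $b$, and above $\tau_{b/2}-\Delta=\tau_b+3\Delta$ for $b/2$. Hence $X\in E$. Also $E\subseteq\Bad_b\cup\Bad_{b/2}$, so $\pi(E)\le2^{-b/2}$.

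Now let $b=b_0$. By Lemma~\ref{lem:narrow}, $X\in E$, and we are done unless $g(E,y_b)$ has diameter at most $\Delta$. In that case every $h\in E\setminus\Bad_b$ satisfies
\[
\|g(h,X)-g(X,X)\|<\Delta+\Delta+(\tau_b+\Delta)\le16\Lambda\Delta .
\]
By~\eqref{eq:ball}, $\pi(E)\le\frac98\,2^{-b}\le2^{-b/2}$.
\end{proof}

Let $J$ be an interval processed in Step 3, or a singleton, with last element $i$. Define $\Bad_J=\{h:|\hat\ell_J(h)-\ell_J(h,X)|>|J|\Delta\}$. Lemma~\ref{lem:imitate}, applied to $y_J$ or for a singleton to $y_p$, gives
\begin{equation}\label{eq:bad}
\pi^{(i)}(\Bad_J)\le2^{-|J|p-3}.
\end{equation}

\begin{lemma}\label{lem:mass}
For each learner, $w(X)$ never decreases and the total mass of $w$ is at most $2$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:small}, as Step 3 only adds mass. For the second, note that $E_J\subseteq\Bad_J\cup\Bad_{J_1}\cup\Bad_{J_2}$. We bound the minimum in Step 3 by $w^{(i-m/2)}$ on $\Bad_{J_1}$ and by $w^{(i)}$ on the other two sets. By induction and~\eqref{eq:bad}, the added mass is at most $2^{mp/4}\cdot3\cdot2\cdot2^{-mp/2-3}\le2^{-p/2}$. At most $us\le2^{p/2}$ intervals are processed.
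\end{proof}

The next bound does not depend on the number of light items.

\begin{lemma}\label{lem:mistakes}
Consider the end of any execution of \textsc{Learn}. Let $N_j$ be the number of items of $X$ whose level exceeds $j$. Then the mistakes of learner $j$ so far have total size at most $32\Lambda^2N_j$.
\end{lemma}
\begin{proof}
Let $U_j$ be the set of items whose level exceeds $j$. It contains every past set $H_j$. Suppose $N_j=0$. As $w_0(\emptyset)\ge3/4$, we have $\bar f(X)=f(\emptyset,X)=f(X,X)$ as long as $w=w_0$, so the learner has made no first mistake.

Now let $N_j\ge1$, and let $\mathcal T=\{h:h\cap U_j=X\cap U_j\}$. Then $w_0(\mathcal T)\ge\frac34(4u)^{-N_j}\ge2^{1-\Lambda N_j}$. Membership of $h$ in any of the sets $E$, $E_J$, $\Bad_J$ depends only on $h\cap U_j$. In particular $w/w_0$ is constant on $\mathcal T$. By Lemma~\ref{lem:mass}, at all times so far,
\begin{equation}\label{eq:pot}
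w(X)\le2^{\Lambda N_j}w_0(X)\qquad\text{and}\qquad\pi(\mathcal T)\ge2^{-\Lambda N_j}.
\end{equation}
A mistake of size $b$ that is not stored multiplies $w(X)$ by at least $2^{b/2}$. These mistakes therefore have total size at most $2\Lambda N_j$.

Suppose that there are $M\ge1$ stored mistakes. Let $m$ be the largest power of two with $m\le M$, and let $J^*=\{1,\dots,m\}$. If $X\in\Bad_{J^*}$, then $\mathcal T\subseteq\Bad_{J^*}$, so~\eqref{eq:bad} and~\eqref{eq:pot} give $mp\le\Lambda N_j$.

Suppose instead that $X\notin\Bad_{J^*}$. For each stored mistake the test for $b=p$ failed, so $\ell_i(X,X)=D$. Hence $\hat\ell_{J^*}(X)\ge m(D-\Delta)$. The functions $\hat\ell_J$ vanish for singletons and take values in $[0,|J|D]$. Telescoping over the processed intervals $J\subseteq J^*$, which have at most $\Lambda$ different lengths, gives
\[
m(D-\Delta)\le\sum_J\bigl(\hat\ell_J-\hat\ell_{J_1}-\hat\ell_{J_2}\bigr)(X)\le2\Lambda m\Delta+D\sum_{J:\,X\in E_J}|J| .
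\]
As $D=6\Lambda\Delta$, the last sum is at least $m/2$. So the intervals with $X\in E_J$ of some single length have total length at least $m/(2\Lambda)$. For each of them, $w(X)$ grows by a factor of at least $2^{|J|p/4}$ between the moment at which the measure for the last element of $J_1$ is saved and the moment at which $J$ has been processed. These periods are disjoint. Now~\eqref{eq:pot} gives $mp/(8\Lambda)\le\Lambda N_j$.

In both cases the stored mistakes have total size $Mp\le2mp\le16\Lambda^2N_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Error.} We show that a good run with $s$-small queries does not halt. It never restricts to a null set, since $X\in E$ and $w(X)>0$. Consider a moment at which an increment is due, and include this increment in $\Sigma$. The sum $\Xi$ of the current counters of the items of $X$ is at most $u\Gamma^R+s\Sigma$. An item with counter $z$ contributes at most $2z/\Gamma$ to $\sum_jN_j\Gamma^j$. By Lemma~\ref{lem:mistakes},
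\[
s\Sigma\le\frac{32\Lambda^2s}{p}\sum_jN_j\Gamma^j\le\frac\Gamma4\cdot\frac{2\Xi}\Gamma\le\frac{u\Gamma^R+s\Sigma}2 .
\]
So $s\Sigma\le u\Gamma^R$, and every query is answered. Each passed check changes $f(X)$ by less than $A+2\Delta\le2A$. The error is thus at most $2A\Lambda=\gamma s$.

\textbf{Privacy.} Now consider an arbitrary run, an item $x$ and a learner $j$. The learner charges $x$ only for mistakes in which $x$ is heavy or light. Consider a mistake of size $b$. In Step 1 we always have $b'^2\le2kb_0$. Hence the failed check, Step 1, and the tests and the direct use of \textsc{Narrow} in Step 2 together charge $\tO(kb/\Delta^2)$. The uses of \textsc{Imitate} in Step 2 charge $\tO(sb/\Delta^2)$, but only to light items.

The item $x$ is light only while its counter is below $\Gamma^j$, and the mistake adds $b\Gamma^j/p$ to the counter. So the mistakes in which $x$ is light have total size at most $2p$. Likewise, those in which it is heavy have total size at most $2p\Gamma^R$. Finally, $x$ is light in at most one stored mistake. It is therefore read by at most $\Lambda$ uses of \textsc{Imitate} in Step 3, and each charges
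\[
\tO\bigl((ms+mp)\,mp/(m\Delta)^2\bigr)=\tO(sp/\Delta^2).
\]
Summing over the learners and using~\eqref{eq:par}, the total charge to $x$ is
\[
\tO\bigl((s+k\Gamma^R)\,p/\Delta^2\bigr)=\tO\bigl(p/(\gamma^2s)\bigr).
\]
The hidden factor does not depend on $c_1$, so this is at most $\rho$ for a large enough $c_1$. The same bound covers the value $\eps_0^2=4\Lambda^2/\Delta^2$ of a check.
\end{proof}

\subsection{Graph Functions via the Mechanism}\label{sec:graphs}

Let $U$ consist of the triples $(e,t_1,t_2)$, where $e$ is a node pair and $1\le t_1\le t_2\le T$. A graph sequence defines the database $X$ of those triples for which $[t_1,t_2]$ is a maximal interval during which $e$ is present. Adjacent sequences give databases that differ in at most three items. By Lemma~\ref{lem:charge} and group privacy, total cost
\[
\rho_0=\bigl(\eps/(48\ln(6e/\delta))\bigr)^2
\]
gives $(\eps/2,\delta)$-privacy for graph sequences. We may let the queries depend on the estimates of Lemma~\ref{lem:count}; by composition the result is $(\eps,\delta)$-private. When we run several instances of Theorem~\ref{thm:main}, they share the cost $\rho_0$ and a failure probability of $\beta/4$ equally.

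Let $P$ be a public set of pairs and $F$ a vector of graph functions of sensitivity at most one. To \emph{query $F$ on $P$} at time $t$, let $S$ be the set of triples with $e\in P$ and $t_1\le t\le t_2$, and map a database to the value of $F$ on the pairs that occur in its intersection with $S$. This map is $1$-Lipschitz, and $|X\cap S|=|G_t\cap P|$. The sets $Z_r$ induce a partition of $G_t\cap P$, and $a_r$ estimates $F$ on $G_t\cap P$ with the $r$-th part removed.

The mechanism can be run online, although $X$ mentions future deletion times. Up to time $t$, all triples $(e,t_1,t_2)$ with the same $e,t_1$ and with $t_2\ge t$ have belonged to the same sets $S$. They have therefore always had equal counters. Every call depends on $X$ only through the pairs that occur in sets $X\cap H_j$ and $X\cap L_j$ of present or past queries. Thus all calls up to time $t$ can be evaluated with the intervals cut off at $t$.

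\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $R=\lceil2/\eta\rceil$ and $\gamma=\eta/4$. With $O(\log n)$ instances, condition~\eqref{eq:s} holds for all $s\ge s_0=\Psi^{O(1/\eta)}\log(2K)$. Let $\hat m_t$ be the estimated edge count from Lemma~\ref{lem:count}. At time $t$, let $s$ be the least power of two that is at least $\max\{s_0,\min\{\hat m_t+\alpha_0,n^2\}\}$. There are $O(\log n)$ possible values of $s$, and we keep one instance for each. Query $(f_1,\dots,f_K)$ on all pairs and output the average of the vectors $a_r$.

If the counts are accurate, then $m_t\le s\le2(m_t+2\alpha_0+s_0)$. The removed parts have $m_t/R$ edges on average. The error is therefore at most $m_t/R+\gamma s\le\eta m_t+\alpha_0+s_0$.
\end{proof}

\section{Upper Bounds for Spanning Trees and Matchings}\label{sec:apps}

Let $\rk(G)$ be the number of edges of a spanning forest of $G$, and let $\mu(G)$ be the size of a maximum matching. In the next two observations $f$ is either function. We may assume that $\eta$ is below any fixed constant, and we may lose constant factors in $\eta$.

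\emph{Guessing the value.} It suffices to give, for each power of two $v\in[v_0,2n]$, a procedure with error at most $6\eta v$ whenever it is invoked with $f(G_t)\le v$. To see this, start at each time with the least power of two $v\ge n$. If the estimate is at least $v/4$, output it. Otherwise halve $v$ and repeat, and output $0$ once $v<v_0$. For $\eta\le1/48$ the bound $f(G_t)\le v$ is maintained, and an accepted estimate has $f(G_t)\ge v/8$. The error is at most $48\eta f(G_t)+v_0$.

\emph{Removing a part.} Let $f(H)\le v$, let $H^+$ be any graph, and partition $H$ into $Z_0,\dots,Z_{R-1}$. An optimal forest or matching of $H\cup H^+$ contains at most $v$ edges of $H$, and each is removed once. Hence
\begin{equation}\label{eq:avg}
f(H\cup H^+)-\frac vR\le\frac1R\sum_rf\bigl((H\setminus Z_r)\cup H^+\bigr)\le f(H\cup H^+).
\end{equation}

\subsection{Minimum Spanning Tree}

\begin{proof}[Proof of Theorem~\ref{thm:apps}, part 1]
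We first estimate $\rk(G)$ for $G=G_t$, given $\rk(G)\le v$. Increase $\alpha_0$ to an integer that is at least $1/\eta$. Call a node \emph{big} if its estimated degree exceeds $2\alpha_0$. Let $H^+$ be the clique on the big nodes and let $P$ be the set of all other pairs.

At most $2v$ nodes are not isolated, and nodes that are not big have degree at most $3\alpha_0$. So $|G\cap P|\le6\alpha_0v$. A component with a big node contributes more than $\alpha_0$ to $\rk(G)$. So $0\le\rk(G\cup H^+)-\rk(G)\le\eta v$. Query $H\mapsto\rk(H\cup H^+)$ on $P$ with $s=6\alpha_0v$, $\gamma=\eta/(6\alpha_0)$ and $R=\lceil1/\eta\rceil$, using one instance for each $v$. By~\eqref{eq:avg}, the average answer is within $3\eta v$ of $\rk(G)$. Condition~\eqref{eq:s} holds for $v\ge v_0=\Psi^{O(1/\eta)}$.

Let $G^{\le i}$ consist of the edges of weight at most $i$. The weight of a minimum spanning forest is $W\rk(G)-\sum_{i=1}^{W-1}\rk(G^{\le i})$, and it is at least $\rk(G)$. Estimate each of the $W$ ranks with parameters $\eta/(2W)$, $\eps/W$, $\delta/W$ and $\beta/W$.
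\end{proof}

\subsection{Maximum Matching}

Fix $v$ and let $\zeta=\eta^3/1000$. For $A,B\subseteq V$, let $[A,B]$ be the set of pairs $\{a,b\}$ with $a\in A$ and $b\in B$. For a set $Z$ of pairs, $\overline Z$ is the set of all other pairs. Let $\mathcal R$ be the family of sets $[A,B]$ in which $A$ and $B$ each miss at most $4v/\zeta$ nodes. Then $\log|\mathcal R|=O(v\log n/\zeta)$.

\begin{lemma}\label{lem:tb}
If $\mu(H)\le v$, there are sets $A,B$ that each miss at most $3v$ nodes and satisfy $|H\cap[A,B]|\le2v/\eta$ and $\mu(H\cup\overline{[A,B]})\le\mu(H)+2\eta v$.
\end{lemma}
\begin{proof}
The Tutte--Berge formula~\cite{LP} states that $\mu(H)$ is the minimum over $V_0\subseteq V$ of $|V_0|+\sum_O\lfloor|O|/2\rfloor$, where $O$ ranges over the components of $H-V_0$. Fix a minimizer. The set $V_0$ and the components with at least two nodes together contain at most $3v$ nodes. Let $V_1$ be the union of the components with more than $1/\eta$ nodes. Set $B=V\setminus V_0$ and $A=B\setminus V_1$.

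The edges of $H\cap[A,B]$ lie in components with at most $1/\eta$ nodes, so there are at most $3v/(2\eta)$ of them. A pair outside $[A,B]$ touches $V_0$ or lies inside $V_1$. Adding all such pairs merges at most $3\eta v$ components of $H-V_0$, which raises the expression above by at most $3\eta v/2$.
\end{proof}

Our queries will be $s$-small for $s=dv$ and will need error $\eta v$. Condition~\eqref{eq:s} then allows only $\log K\le v/d^{O(1/\eta)}$, so the family $\mathcal R$ is too large. The next lemma replaces it by a smaller one.

\begin{lemma}\label{lem:cont}
Let $\theta\ge C_0\ln n$ for a large absolute constant $C_0$, and let $\hat G$ be a graph with at most $2\theta v/\zeta$ edges. There is a family $\mathcal C\subseteq\mathcal R$ of size $2^{O(v\log^2n/(\zeta\theta))}$ with the following properties.
\begin{enumerate}
\item Every member contains at most $724\,\theta v/\eta^2$ edges of $\hat G$.
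\item If $A,B$ each miss at most $3v$ nodes and $|\hat G\cap[A,B]|\le5\theta v$, then some member $[A',B']$ has $|A\setminus A'|\le\eta v$ and $|B\setminus B'|\le\eta v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\deg(x,A)$ be the number of neighbors of $x$ in $A$ in the graph $\hat G$, and let $e(A,B)=\sum_{x\in B}\deg(x,A)$. This quantity is symmetric and lies between $|\hat G\cap[A,B]|$ and twice that number. Let $V_{\rm lo}$ be the set of nodes of degree at most $\theta$. It misses at most $4v/\zeta$ nodes. Let $q=C_0\ln n/\theta$. For every node set $\Phi$ with $|\Phi|\le8qv/\zeta$ define
\begin{gather*}
\tilde d(x)=\deg(x,V_{\rm lo})+\deg(x,\Phi)/q,\qquad
B'=V_{\rm lo}\cup\{x:\tilde d(x)\le27\theta/\eta\},\\
A'=\{x:\deg(x,B')\le181\theta/\eta^2\}.
\end{gather*}
Both sets contain $V_{\rm lo}$, so $[A',B']\in\mathcal R$. Let $\mathcal C$ consist of those sets $[A',B']$ that have property 1. Counting the sets $\Phi$ gives the size bound.

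Let $A,B$ be as in property 2, and let $A^+=A\cup V_{\rm lo}$. Then $e(A^+,B)\le10\theta v+3\theta v=13\theta v$. Put each node of $A\setminus V_{\rm lo}$ into $\Phi$ independently with probability $q$. By Markov's inequality and Chernoff bounds, with positive probability $|\Phi|\le8qv/\zeta$ and
\[
\tfrac12\deg(x,A^+)-\theta\le\tilde d(x)\le2\deg(x,A^+)+\theta\qquad\text{for all }x.
\]
Fix such a $\Phi$. Every $x\in B\setminus B'$ has $\deg(x,A^+)>13\theta/\eta$, so $|B\setminus B'|\le\eta v$. Every $x\in B'$ has $\deg(x,A^+)\le56\theta/\eta$, and $|B'\setminus B|\le3v$. Hence $e(A^+,B')\le13\theta v+168\theta v/\eta\le181\theta v/\eta$. This gives $|A\setminus A'|\le\eta v$. Finally, $|A'\setminus A^+|\le3v$, so $e(A',B')\le181\theta v/\eta+543\theta v/\eta^2\le724\theta v/\eta^2$. Thus $[A',B']\in\mathcal C$.
\end{proof}

\paragraph{The procedure.}
Let $G=G_t$ with $\mu(G)\le v$. We run $I=\lceil1/\eta\rceil$ \emph{stages} of $J=\lceil4\log n/\eta\rceil$ \emph{rounds} each. For a large absolute constant $C_1$ let
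\[
d_1=\lceil\Psi^{C_1}\rceil,\qquad d_i'=d_i^{\lceil C_1/\eta\rceil},\qquad d_{i+1}=d_i+(J+1)d_i',\qquad v_0=d_{I+1}.
\]
Stage $i$ starts with a public set $P_i$ of pairs, where $P_1=\emptyset$. Write $d=d_i$ and $d'=d'_i$. At the start of the stage every pair $e$ gets the weight $\omega_e=1/n^2$. A pair is \emph{active} while $\omega_e\le1/(d'v)$. A round has three steps.
\begin{enumerate}
\item Put each active pair into a set $S'$ independently with probability $d'v\omega_e$. Query the functions $H\mapsto|H\cap Z|$, for $Z\in\mathcal R$, on $S'$, with $s=2d'v$, $R=2$ and $\gamma=\zeta/4$. Choose a graph $\hat G$ with at most $2d'v$ edges whose counts $|\hat G\cap Z|$ are all within $\zeta d'v$ of $a_0+a_1$. Let $\mathcal C$ be the family of Lemma~\ref{lem:cont} for $\hat G$ and $\theta=\zeta d'$.
\item Put each active pair into a set $S''$ independently with probability $dv\omega_e$. Query the functions $H\mapsto\mu(H\cup\overline Z)$, for $Z\in\mathcal C$, on $P_i\cup S''$, with $s=3dv$, $R=\lceil1/\eta\rceil$ and $\gamma=\eta/(3d)$. Average the $R$ answers. Let $Z^*$ have the smallest average, and \emph{record} this average.
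\item Multiply the weight of each active pair by $2/(1+\eta)$ if it lies in $Z^*$, and by $1/(1+\eta)$ otherwise.
\end{enumerate}
At the end of the stage, $P_{i+1}$ is the union of $P_i$ and the inactive pairs. The procedure returns the largest value recorded in any stage. If no graph $\hat G$ exists or $\mathcal C$ is empty, it returns $0$.

\begin{proof}[Proof of Theorem~\ref{thm:apps}, part 2]
\textbf{Privacy.} We use one instance of Theorem~\ref{thm:main} for each $v$, each stage and each of the first two steps, padding queries to a common dimension. There are $O(\log n/\eta)$ instances, each with at most $TJ$ queries, and the graph is accessed only through them. For Step 1, condition~\eqref{eq:s} follows from $d'\ge\Psi^{O(1)}$. For Step 2 it follows from $v\ge d^{O(1/\eta)}(1+v/d')$. The hidden constants do not depend on $C_1$, and $v\ge v_0\ge d'$. So both conditions hold for large $C_1$. Note that $v_0=\Psi^{(1/\eta)^{O(1/\eta)}}$.

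\textbf{Error.} Let $\omega(Z)$ be the total weight of the active edges of $G$ in $Z$. We show by induction that every round starts with $\omega(G)\le1$ and $|G\cap P_i|\le d_iv$. Given this, Chernoff bounds show that
\begin{equation}\label{eq:sample}
|G\cap S''|\le2dv\qquad\text{and}\qquad\Bigl|\frac{|G\cap S''\cap Z|}{dv}-\omega(Z)\Bigr|\le\zeta\quad\text{for all }Z\in\mathcal R,
\end{equation}
except with probability $3|\mathcal R|\exp(-\zeta^2dv/3)$. The same holds for $S'$ with $d'$ in place of $d$. By the choice of $d_1$, these probabilities sum to at most $\beta/4$ over the whole run. We assume that no such failure occurs and that all instances are accurate. In particular, both queries of the round are $s$-small.

In Step 1 every edge survives in exactly one of the two evaluations. So $a_0+a_1$ is within $2\gamma s=\zeta d'v$ of the counts of $G\cap S'$. Hence $\hat G$ exists, and
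\begin{equation}\label{eq:synth}
\Bigl|\frac{|\hat G\cap Z|}{d'v}-\omega(Z)\Bigr|\le3\zeta\qquad\text{for all }Z\in\mathcal R .
\end{equation}
Let $H=G\cap(P_i\cup S'')$. By~\eqref{eq:avg}, the averages in Step 2 are within $2\eta v$ of the values $\mu(H\cup\overline Z)$. Take $A,B$ from Lemma~\ref{lem:tb} for $H$. By~\eqref{eq:sample}, $\omega([A,B])\le2/(\eta d)+\zeta\le2\zeta$, so~\eqref{eq:synth} gives $|\hat G\cap[A,B]|\le5\theta v$. Let $[A',B']\in\mathcal C$ be given by Lemma~\ref{lem:cont}. Every pair in $[A,B]\setminus[A',B']$ touches one of at most $2\eta v$ nodes. Therefore $\mu(H\cup\overline{[A',B']})\le\mu(H)+4\eta v$, and every recorded value is at most $\mu(G)+6\eta v$.

By Lemma~\ref{lem:cont} and~\eqref{eq:synth}, $\omega(Z^*)\le724\zeta/\eta^2+3\zeta\le\eta$. After Step 3, the previously active edges of $G$ thus have total weight at most $1$, and at most $d'v$ of them become inactive. Pairs are inactive from the start only if $n^2<d'v$. Hence $|G\cap P_{i+1}|\le d_{i+1}v$, which completes the induction.

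It remains to show that some recorded value is large. Fix a maximum matching $M$ of $G$. In some stage $i$, at most $\eta v$ edges of $M$ lie in $P_{i+1}\setminus P_i$. An edge of $M\setminus P_{i+1}$ stays active throughout this stage. If it lies in $Z^*$ in $z$ rounds, its final weight is $2^z/(n^2(1+\eta)^J)\le1$, so
\[
z\le2\log n+J\log(1+\eta)\le2\eta J .
\]
In some round, therefore, at most $2\eta v$ edges of $M\setminus P_{i+1}$ lie in $Z^*$. In that round $H\cup\overline{Z^*}$ contains all but $3\eta v$ edges of $M$, because $M\cap P_i\subseteq H$. The recorded value is at least $\mu(G)-5\eta v$. So the procedure has error at most $6\eta v$.
\end{proof}

\section{Lower Bounds for Pure Event-Level Privacy}\label{sec:lower}

We use the packing argument~\cite{HT}. Suppose that $M$ sequences are each at most $d$ adjacency steps from one common sequence. Suppose also that the output of an $(\eps,0)$-private algorithm identifies each of them with probability at least $1/2$. On the common sequence, $M$ disjoint events then each have probability at least $e^{-\eps d}/2$. Hence $M\le2e^{\eps d}$.

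The sequences below change many edges per step. Performing these changes one at a time increases $T$ by a polynomial factor and does not affect the argument.

\subsection{General Functions}
\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 1]
Let $q$ be a large prime. Take two disjoint copies of the complete bipartite graph with sides $\mathbb F_q$, so that $n=4q$. Let $\phi$ be a polynomial of degree less than $q/2$ and let $x,y\in\mathbb F_q$. The graph $G_{\phi,x,y}$ has the edges $(z,\phi(z))$ in the first copy and $(z,xz+y)$ in the second, for all $z\in\mathbb F_q$. It has $m=2q$ edges, and any two of these graphs differ in more than $q$ edges.

Let $f(G)=\max\{0,q-\operatorname{dist}(G,\mathcal S)\}$, where $\mathcal S=\{G_{\phi,x,y}:\phi(x)=y\}$ and dist counts edge changes. Then $f$ has sensitivity one, and $f(G_{\phi,x,y})$ is $q$ if $\phi(x)=y$ and $0$ otherwise. The sequence for $\phi$ runs through all pairs $(x,y)$ in a fixed order. It is $q$ steps from the sequence in which the first copy is empty. Error below $q/2=m/4$ identifies $\phi$. This would give $q^{q/2}\le2e^{\eps q}$, which is false for large $q$.
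\end{proof}

\subsection{Minimum $s$-$t$ Cut}
\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 2]
We use the local decoding of Reed--Muller codes. Let $q=2^j\ge4$, and let $\phi$ be a bivariate polynomial over $\mathbb F_q$ of total degree at most $q-2$. Its values sum to zero along every line. Write its table of values as $N=jq^2$ bits, using a basis of $\mathbb F_q$ over $\mathbb F_2$. There are $2^{j\binom q2}\ge2^{N/3}$ such tables.

For each bit create a \emph{switch} with two input nodes and two output nodes. Join them by two straight edges if the bit is $0$ and by two crossed edges if it is $1$. Together with $s$ and $t$ there are $n=4N+2$ nodes. The sequence has one time step for each point $z\in\mathbb F_q^2$ and each position $i\le j$. In this step, for each of the $q+1$ lines through $z$, we connect in series the switches for position $i$ of the other points of the line. We join $s$ to the first input and $t$ to the first output of each chain. These connecting edges do not depend on $\phi$.

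The chains are disjoint, and the parity of each is bit $i$ of $\phi(z)$. So the minimum $s$-$t$ cut has value $q+1$ if this bit is $0$, and value $0$ otherwise. Outputs in $[f/\kappa-\alpha,\kappa f+\alpha]$, where $f$ is the cut value, identify $\phi$ if $2\kappa\alpha<q+1$. Each sequence is $2N$ steps from the one without switch edges, and $2^{N/3}>2e^{N/5}$ for large $N$. Hence $\kappa\alpha\ge q/2=\Omega(\sqrt{n/\log n})$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACS} A.~Aamand, J.~Y. Chen, and S.~Silwal. Skirting additive error barriers for private turnstile streams. arXiv:2602.10360, 2026.
\bibitem{AHSS} B.~Aryanfard, M.~Henzinger, D.~Saulpic, and A.~R. Sricharan. Improved lower bounds for privacy under continual release. arXiv:2512.15981, 2025.
\bibitem{Assadi} S.~Assadi. A simple $(1-\eps)$-approximation semi-streaming algorithm for maximum (weighted) matching. In \emph{SOSA}, 2024.
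\bibitem{Baker} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM}, 41(1), 1994.
\bibitem{BNSSSU} R.~Bassily, K.~Nissim, A.~Smith, T.~Steinke, U.~Stemmer, and J.~Ullman. Algorithmic stability for adaptive data analysis. In \emph{STOC}, 2016.
\bibitem{CSS} T.-H.~H. Chan, E.~Shi, and D.~Song. Private and continual release of statistics. \emph{ACM Trans. Inf. Syst. Secur.}, 14(3), 2011.
\bibitem{CL} E.~Cohen and X.~Lyu. The target-charging technique for privacy analysis across interactive computations. In \emph{NeurIPS}, 2023.
\bibitem{De} A.~De. Lower bounds in differential privacy. In \emph{TCC}, 2012.
\bibitem{DMNS} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.
\bibitem{DNPR} C.~Dwork, M.~Naor, T.~Pitassi, and G.~N. Rothblum. Differential privacy under continual observation. In \emph{STOC}, 2010.
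\bibitem{DRV} C.~Dwork, G.~N. Rothblum, and S.~Vadhan. Boosting and differential privacy. In \emph{FOCS}, 2010.
\bibitem{ELMZ} A.~Epasto, Q.~C. Liu, T.~Mukherjee, and F.~Zhou. Sublinear space graph algorithms in the continual release model. arXiv:2407.17619, 2024.
\bibitem{FZ} V.~Feldman and T.~Zrnic. Individual privacy accounting via a R\'enyi filter. In \emph{NeurIPS}, 2021.
\bibitem{FHO} H.~Fichtenberger, M.~Henzinger, and L.~Ost. Differentially private algorithms for graphs under continual observation. In \emph{ESA}, 2021. arXiv:2106.14756.
\bibitem{PREM} B.~Ghazi, C.~Guzm\'an, P.~Kamath, A.~Knop, R.~Kumar, P.~Manurangsi, and S.~Sachdeva. PREM: Privately answering statistical queries with relative error. In \emph{COLT}, 2025.
\bibitem{GTZ} N.~Gogate, K.~Tomashevsky, and S.~Zhou. A simple black-box framework for differentially private continual release on data streams. arXiv:2611.39229, 2026.
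\bibitem{GGR} O.~Goldreich, S.~Goldwasser, and D.~Ron. Property testing and its connection to learning and approximation. \emph{J. ACM}, 45(4), 1998.
\bibitem{HT} M.~Hardt and K.~Talwar. On the geometry of differential privacy. In \emph{STOC}, 2010.
\bibitem{HRU} J.~Hsu, A.~Roth, and J.~Ullman. Differential privacy for the analyst via private equilibrium computation. In \emph{STOC}, 2013.
\bibitem{JRSS} P.~Jain, S.~Raskhodnikova, S.~Sivakumar, and A.~Smith. The price of differential privacy under continual observation. In \emph{ICML}, 2023.
\bibitem{KMS} H.~Kaplan, Y.~Mansour, and U.~Stemmer. The sparse vector technique, revisited. In \emph{COLT}, 2021.
\bibitem{KW} D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.}, 41(2), 1982.
\bibitem{LP} L.~Lov\'asz and M.~D. Plummer. \emph{Matching Theory}. North-Holland, 1986.
\bibitem{MT} F.~McSherry and K.~Talwar. Mechanism design via differential privacy. In \emph{FOCS}, 2007.
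\bibitem{RS} S.~Raskhodnikova and T.~A. Steiner. Fully dynamic graph algorithms with edge differential privacy. arXiv:2409.17623, 2024.
\bibitem{RR} A.~Roth and T.~Roughgarden. Interactive privacy via the median mechanism. In \emph{STOC}, 2010.
\end{thebibliography}

\end{document}
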